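\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mfd}{\mathrm{Mfd}}
\newcommand{\Fam}{\mathrm{Fam}}
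\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\CD}{\mathrm{\check{C}D}}
\newcommand{\qen}{\hfill$\triangleleft$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Trans}{Trans}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\tay}{tay}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Parallel Transport and \v{C}ech--Deligne Cocycles\\ for Higher-Form Connections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bunk, M\"uller, Nuiten and Szabo used derived geometry to define $p$-form connections on principal $\infty$-bundles, and proved that on higher $\rmU(1)$-bundles these agree with \v{C}ech--Deligne connections. We extend their comparison to every stack presented by a Lie $\infty$-groupoid, and we integrate their infinitesimal parallel transport to a finite one. For every $p$ and every Lie $\infty$-group $G$, a $G$-bundle with $p$-form connection on $M$ is the same as a $G$-bundle on the homotopy quotient of $C^\infty(\R^p,M)$ by the monoid of smooth self-maps of $\R^p$. The main step holds for all stacks with deformation theory: a $p$-form connection is equivalent to a coherent system of flat connections on its pullbacks to $\R^p$. We also characterise the stacks for which connections integrate.
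\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Towards higher parallel transport}

A connection on a principal bundle can be recorded as a splitting of the Atiyah sequence, as a cocycle of local $1$-forms, or as a parallel transport. For higher bundles, Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} have made the first description available in great generality. They differentiate a map $x\colon M\to X$ from a manifold to a stack with deformation theory to an $L_\infty$-algebroid $T(M/X)$, and they set
\begin{equation}\label{eq:con}
\Con_p(x)=L_\infty\mathrm{Agd}^\infty_M\big(Q^{(p)}TM,\,T(M/X)\big)\ ,
\end{equation}
where $Q^{(p)}TM$ is the order $p$ truncation of the tangent algebroid. Their formal integration theorem turns a point of this space into a transport between infinitesimally close points. Their comparison theorem identifies the space with the classical one of \v{C}ech--Deligne connections when $X=\rmB^n\rmU(1)$. This leaves the following question:
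\begin{itemize}
\item[] \textsf{For an arbitrary higher structure group, are $p$-form connections equivalent to differential cocycles, and to parallel transports along finite paths, surfaces and $p$-discs?}
\end{itemize}

Equivalences between connections and transports are known for $p=1$ \cite{Barrett,SW1}, and for $p=2$ with abelian gerbes or crossed modules \cite{MP,BS,SW2}. In the abelian case, isomorphism classes are classified by holonomy in all degrees \cite{CS,Gajer}. Flat connections are treated by the higher Riemann--Hilbert correspondence \cite{BlS} and by Nuiten's van Est theorem \cite{Nuiten}. Further constructions of higher holonomy appear in \cite{FMP,Kapranov,HP}. On the cocycle side, Borsten et al.\ \cite{Borsten} derive the gluing laws for $2$- and $3$-bundles from a simplicial Atiyah sequence; they leave open its relation to \eqref{eq:con} and to parallel transport. We know of no equivalence between non-flat, non-abelian connections and transports for $p\geqslant3$.

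\subsection{Summary of main results}

We answer the question affirmatively in all degrees.

\paragraph{Cocycles, connections and transports.}
To a Lie $\infty$-groupoid $X_\bullet$ we attach a simplicial sheaf $\Del_p(X_\bullet)$, built from differential forms of degree at most $p$. It is a non-abelian Deligne complex, and its cocycles over $x$ form a space $\Con_p^{\CD}(x)$ (Definition~\ref{def:del}). To a manifold $M$ we attach the smooth stack
\[
\cP_pM\simeq C^\infty(\R^p,M)\,/\!/\,C^\infty(\R^p,\R^p)\ ,
\]
the homotopy quotient by the monoid of all reparametrisations. It receives a map from $M$, and $\Trans_p(x)$ denotes the space of extensions of $x$ to $\cP_pM$ (Definition~\ref{def:path}). Neither definition uses derived geometry, and the second uses no derivatives.

\begin{theorem}[Theorems~\ref{thm:cd}, \ref{thm:regular} and \ref{thm:transport}]\label{thm:main}
Let $X$ be the stack presented by a Lie $\infty$-groupoid, let $x\colon M\to X$ be a map from a manifold, and let $p\geqslant1$. There are canonical equivalences of $\infty$-groupoids
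\[
\Con_p^{\CD}(x)\ \simeq\ \Con_p(x)\ \simeq\ \Trans_p(x)\ .
\]
They are the fibres of equivalences between stacks on the site of manifolds, lying over $X$.
\end{theorem}

For $X=\rmB^n\rmU(1)$, the first equivalence recovers the comparison theorem of \cite[\S5.2]{BMNS} (Corollary~\ref{cor:u1}). The second reads
\[
L_\infty\mathrm{Agd}^\infty_M\big(Q^{(p)}TM,\,T(M/X)\big)\simeq\Map_{M/}(\cP_pM,X)\ .
\]
It is a version of Lie's second theorem, in which a smooth stack replaces the formal integration of $Q^{(p)}TM$ from \cite[\S\S3.1, 4.4]{BMNS}. We do not treat the integration of general $L_\infty$-algebroids.

\paragraph{Connections are determined in dimension $p$.}
On a manifold of dimension at most $p$, every $p$-form connection is flat. The heart of the paper is that such flat connections remember everything, including all higher morphisms.

\begin{theorem}[Theorems~\ref{thm:probes} and \ref{thm:transport}]
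Let $X$ be any stack with deformation theory, and let $x\colon M\to X$.
\begin{enumerate}
\item $\Con_p(x)$ is the homotopy limit, over smooth families of maps $f\colon\R^j\to M$ with $j\leqslant p$, of the spaces of fibrewise flat connections on $x\circ f$.
\item There is a differentiation map from transports to connections. It is an equivalence for all $p$ and all families of base manifolds if and only if $X(B)\simeq X(B\times\R^j_\dR)$ for all manifolds $B$ and all $j$.
\end{enumerate}
\end{theorem}

The condition in (2) also holds for derived fibre products and mapping stacks of differentiable stacks, but not for every stack with deformation theory (Examples~\ref{ex:regular} and~\ref{ex:irregular}).

\paragraph{Sources of the methods.}
Infinitesimal simplices come from \cite{Kock,BM}. Evaluating a stack on them is an instance of Pridham's functor $D_*$ \cite{Pridham}, and our Deligne complex is its strict version. The condition in (2) is a non-abelian Poincar\'e lemma. For $n$-stacks it belongs to the van Est theory of \cite{Nuiten}; we include a direct proof that needs no bound on $n$. The idea of extracting forms by differentiating a transport along shrinking discs is that of \cite{SW1,SW2}, and Taylor expansions of monoid actions are used in \cite{GR}. The main new ingredient is Proposition~\ref{prop:linear}, which makes this idea work in every cohomological degree.

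\subsection{Outline of the paper}

Section~\ref{sec:def} builds $p$-form connections one form degree at a time. Section~\ref{sec:cd} compares them with cocycles, and Section~\ref{sec:pt} with transports. Two longer proofs are placed in Appendices~\ref{app:linear} and~\ref{app:regular}.

\subsection{Notation and conventions}

\begin{itemize}
\item Manifolds are finite-dimensional, Hausdorff and second countable. A \emph{Lie $\infty$-groupoid} is a simplicial manifold whose horn maps are surjective submersions. For a simplicial Lie group $G$, the stack $\rmB G$ is presented by the Lie $\infty$-groupoid $\overline{W}G$.
\item Stacks are sheaves of spaces. Limits and colimits of spaces, stacks and complexes, as well as tensor products, are derived. We write $\Tot$ for the limit over $\Delta$ and $\Tot_m$ for the limit over $\Delta_{\leqslant m}$. The latter is a finite limit.
\item Complexes are cohomologically graded. The space associated with a complex $C$ is $\DK(C)$, and the functor $\DK$ preserves limits. Modules over $C^\infty(N)$ are tensored over that ring.
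\item Equivalences of sheaves of spaces on a manifold can be checked on stalks \cite[\S\S7.2.1, 7.2.3]{HTT}.
\end{itemize}

\section{Deformation theory of infinitesimal simplices}\label{sec:def}

In this section we describe the passage from $(k{-}1)$-form to $k$-form connections by a pullback square. The square is functorial in the base manifold and works in families.

\subsection{Background from derived $C^\infty$-geometry}

The stacks of \cite{BMNS} are defined on \emph{inf-manifolds}, which are derived nilpotent thickenings of manifolds. Stacks on $\Mfd$ embed into these by a fully faithful, colimit-preserving functor. We use the following facts about a stack $X$ with deformation theory, or \emph{dt stack}.

\begin{enumerate}
\item[(F1)] \cite[\S2.4]{BMNS} Consider a pullback square of function rings of inf-manifolds whose maps are surjective on $\mathrm{H}^0$ with nilpotent kernel. Then $X$ sends it to a pullback square.

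\item[(F2)] \cite[\S2.4]{BMNS} A map $y\colon Y\to X$ from a manifold has a tangent complex $T_yX$. For a perfect non-positively graded $C^\infty(Y)$-module $I$, the fibre of $X(\Spec(C^\infty(Y)\oplus I))\to X(Y)$ over $y$ is naturally $\DK(T_yX\otimes I)$. The assignment
\[
\cT(f\colon N\to Y)=T_{y\circ f}X
\]
is a presheaf of dg $C^\infty$-modules on $\Mfd_{/Y}$, and it satisfies base change along closed embeddings. In particular, the zero section of a vector bundle $E\to N$ gives
\begin{equation}\label{eq:basechange}
\cT(E)\otimes_{C^\infty(E)}C^\infty(N)\simeq\cT(N)\ .
\end{equation}
No completion is needed here, since the Koszul complex shows that $C^\infty(N)$ is perfect over $C^\infty(E)$.

\item[(F3)] \cite[\S2.5]{BMNS} Lie $\infty$-groupoids present dt stacks. The class of dt stacks is closed under finite limits and under $\Hom(N,-)$ for manifolds $N$.

\item[(F4)] \cite[\S4.4]{BMNS} Let $M_n^{(k)}$ be the $k$-th order neighbourhood of the diagonal in $M^{n+1}$. The de Rham stack is $M_\dR\simeq\colim_k\colim_{[n]}M_n^{(k)}$, and $\Con_p(x)$ is naturally the fibre of $\Tot X(M_\bullet^{(p)})\to X(M)$ over $x$.
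\end{enumerate}

\subsection{The tower of connections}

A \emph{family} $\bY$ is a projection of manifolds $Y=B\times N\to B$. Families and commutative squares of smooth maps form a category $\Fam$. A manifold $M$ is regarded as a family over a point. We write $\Omega^k_\bY$ for the $C^\infty(Y)$-module of fibrewise $k$-forms.

Put $Y_n^{(k)}=B\times N_n^{(k)}$, and let $I_{ij}$ be the ideal of the locus where the $i$-th and $j$-th points coincide. The space of \emph{infinitesimal $n$-simplices}
\[
Y_n^{[k]}\subseteq Y_n^{(k)}
\]
is cut out by $\sum_{i<j}I_{ij}^2$. Both spaces are spectra of ordinary $C^\infty$-rings. They are simplicial in $n$ and functorial in $\bY$. Let $K^n\subset\R^{n+1}$ be the subspace of vectors with coordinate sum zero, so that $K^\bullet$ is a cosimplicial vector space.

\begin{lemma}\label{lem:simplices}
Let $k\geqslant1$.
\begin{enumerate}
\item The ideal of $Y_n^{(k-1)}$ in $Y_n^{(k)}$ is $\Sym^k(\Omega^1_\bY\otimes_\R K^n)$. The ideal of $Y_n^{[k-1]}$ in $Y_n^{[k]}$ is its quotient $\Omega^k_\bY\otimes_\R\Lambda^kK^n$.
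\item The normalisation of $\Lambda^kK^\bullet$ is $\R[-k]$. The quotient map in (1) is a homotopy equivalence on normalisations.
\item The normalisation of $\cO(Y_\bullet^{[k]})$ is naturally the truncated de Rham complex $\Omega^0_\bY\to\dots\to\Omega^k_\bY$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal module of the diagonal is $\Omega^1_\bY\otimes K^n$. In a chart with fibre coordinates $\xi_r$ we therefore have $\cO(Y_n^{(k)})=\Sym^{\leqslant k}(\Omega^1_\bY\otimes K^n)$, and $I_{ij}$ is generated by the elements $\dd\xi_r\otimes(e_i-e_j)$. The squares $(e_i-e_j)^2$ span $\Sym^2K^n$, so $\sum I_{ij}^2$ is generated by $\Sym^2\Omega^1_\bY\otimes\Sym^2K^n$. Modulo this ideal, products are alternating in each of the two tensor factors. The quotient is thus $\bigoplus_{l\leqslant k}\Omega^l_\bY\otimes\Lambda^lK^n$, which proves (1).

Since $\dim\Lambda^kK^n=\binom nk$, the Dold--Kan correspondence gives the first claim of (2). By the Eilenberg--Zilber theorem, $(K^\bullet)^{\otimes k}$ has one-dimensional cohomology. Its sign component $\Lambda^kK^\bullet$ accounts for all of it, so the other isotypic components for the symmetric group $\Sigma_k$ are equivariantly contractible. Tensoring with $(\Omega^1_\bY)^{\otimes k}$ and taking coinvariants gives the second claim.

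By (1) and (2), the normalisation of $\cO(Y_\bullet^{[k]})$ is $\Omega^l_\bY$ in degree $l\leqslant k$ and vanishes above degree $k$. In a chart, and after rescaling by a constant, this identification sends a form to its integral over the affine simplex with the given vertices. Stokes' theorem identifies the differential.
\end{proof}

\begin{definition}
For a dt stack $X$ and a family $\bY$, set $D_k(\bY)=\Tot X(Y_\bullet^{[k]})$. In particular $D_0(\bY)=X(Y)$.
\end{definition}

\begin{proposition}\label{prop:tower}
Let $X$ be a dt stack and $k\geqslant1$.
\begin{enumerate}
\item There is a pullback square of presheaves on $\Fam$, lying over $D_0$,
\[
\begin{tikzcd}
D_k\ar[r]\ar[d]&D_0\ar[d]\\ D_{k-1}\ar[r]&L_k
\end{tikzcd}
\]
in which the fibre of $L_k(\bY)$ over $y\in X(Y)$ is naturally $\DK(T_yX\otimes\Omega^k_\bY[1-k])$.
\item The map $D_k(\bY)\to\Tot_mX(Y_\bullet^{[k]})$ is an equivalence for $m\geqslant k$.
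\item The restriction $\Tot X(Y_\bullet^{(k)})\to D_k(\bY)$ is an equivalence. Hence $\Con_k(x)$ is the fibre of $D_k(M)\to X(M)$ over $x$.
\item If $Y=B\times N$ with $\dim N\leqslant k$, then $D_k(\bY)\simeq X(B\times N_\dR)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_k=\cO(Y_n^{[k]})$ and $I=\ker(R_k\to R_{k-1})$. The ideal of the diagonal annihilates $I$, so $I^2=0$. The cone $(I\to R_k)$, placed in degrees $-1$ and $0$, is therefore a dg $C^\infty$-ring. It maps quasi-isomorphically to $R_{k-1}$ and surjectively to $C^\infty(Y)\oplus I[1]$. The pullback of this surjection along the inclusion of $C^\infty(Y)$ is $R_k$. We obtain a homotopy pullback square which is strictly functorial in $\bY$ and $[n]$. Applying (F1) and totalising gives the square in (1), with
\[
L_k(\bY)=\Tot X\big(\Spec(C^\infty(Y)\oplus\Omega^k_\bY\otimes\Lambda^kK^\bullet[1])\big)\ .
\]
Its fibres are computed by (F2) and Lemma~\ref{lem:simplices}(2). They do not change if $\Tot$ is replaced by $\Tot_m$ with $m\geqslant k$, so (2) follows by induction on $k$.

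The same construction applies to $Y_n^{(k)}$, and restriction maps the resulting square to the one above. On the lower right corners it is an equivalence fibrewise over $X(Y)$, by Lemma~\ref{lem:simplices}(2). Induction on $k$ and (F4) give (3).

Finally, (3) and (F4) show that $X(B\times N_\dR)\simeq\lim_lD_l(\bY)$. If $\dim N\leqslant k$, then $Y_\bullet^{[l]}=Y_\bullet^{[k]}$ for all $l\geqslant k$, which proves (4).
\end{proof}

\section{Non-abelian \v{C}ech--Deligne cocycles}\label{sec:cd}

In this section $X$ is presented by a Lie $\infty$-groupoid $X_\bullet$, and we prove the first equivalence of Theorem~\ref{thm:main}. We use that, on the open subsets $S$ of a non-derived inf-manifold, $X$ is the sheafification of the simplicial presheaf $S\mapsto X_\bullet(S)$.

\begin{definition}\label{def:del}
The \emph{Deligne complex} of $X_\bullet$ is the simplicial sheaf on $\Mfd$ whose $m$-simplices over $O$ are the strict simplicial maps
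\[
\Del_p(X_\bullet)(O)_m=\Hom\big(O_\bullet^{[p]}\times\Delta^m,\,X_\bullet\big)\ .
\]
Restriction to the diagonal maps it to $X_\bullet$. The space $\Con_p^{\CD}(x)$ consists of the lifts of $x\colon M\to X$ to the stackification of $\Del_p(X_\bullet)$.
\end{definition}

\begin{remark}
By Lemma~\ref{lem:simplices}(3), a simplex of $\Del_p(X_\bullet)(O)$ is given in charts of $X_\bullet$ by differential forms on $O$ of degree at most $p$. Differentiation of simplicial manifolds is left adjoint to denormalisation \cite{Pridham,CdH}. The vertices are thus the dg algebra maps from the Chevalley--Eilenberg algebra of the higher Lie algebroid of $X_\bullet$ to $\Omega^{\leqslant p}(O)$. For a Lie $\infty$-group, these are the $L_\infty$-algebra valued forms whose curvature vanishes in form degrees at most $p$. Our proofs do not use this description.\qen
\end{remark}

\begin{theorem}\label{thm:cd}
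The natural map from the strict to the homotopy totalisation, $\Del_p(X_\bullet)(O)\to D_p(O)$, exhibits $D_p$ on $\Mfd$ as the stackification of $\Del_p(X_\bullet)$. In particular $\Con_p^{\CD}(x)\simeq\Con_p(x)$.
\end{theorem}

\begin{proof}
The presheaf $D_p$ is a limit of stacks, so it suffices to compare stalks at a point of a manifold $M$. Let $R^n$ be the local ring of germs of functions on $M_n^{[p]}$ at this point, and consider the cosimplicial simplicial set $C^n=X_\bullet(R^n)$. Finite limits commute with stalks. By Proposition~\ref{prop:tower}(2), the stalk of $D_p$ is therefore $\Tot_pC$.

For $n\geqslant1$, the $n$-th matching object of $R^\bullet$ is $R^n/N^n$, where $N^n$ is the normalised part of $R^n$. This is a nilpotent ideal, and it vanishes for $n>p$ by Lemma~\ref{lem:simplices}(3). Each functor $X_m(-)$ preserves limits of $C^\infty$-rings, so the matching maps of $C$ are
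\[
X_\bullet(R^n)\longrightarrow X_\bullet(R^n/N^n)\ .
\]
They are Kan fibrations, because the horn maps of $X_\bullet$ are projections in suitable coordinates. Also $C^0$ is a Kan complex, because the horn maps have local sections. Hence $C$ is Reedy fibrant, and its strict $p$-th partial totalisation computes $\Tot_pC$ \cite[Ch.~VIII]{GJ}.

The matching maps are isomorphisms for $n>p$, and the same holds before passing to germs. Thus $\Del_p(X_\bullet)(O)$ equals the strict $p$-th partial totalisation of $X_\bullet(O_\bullet^{[p]})$. In each simplicial degree this is a finite limit of sets. Its stalk is therefore the strict $p$-th partial totalisation of $C$, and the two stalks agree. The last claim follows from Proposition~\ref{prop:tower}(3).
\end{proof}

\begin{corollary}\label{cor:u1}
For $X=\rmB^n\rmU(1)$, the stack $D_p$ is the stackification of
\[
\DK\Big(\big(\rmU(1)\xrightarrow{\dd\log}\Omega^1\xrightarrow{\ \dd\ }\cdots\xrightarrow{\ \dd\ }\Omega^p\big)[n]\Big)\ .
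\]
Hence $\Con_p(x)$ is the classical space of \v{C}ech--Deligne $p$-form connections on the $(n{-}1)$-gerbe $x$.
\end{corollary}

\begin{proof}
Take $X_\bullet=\DK(\rmU(1)[n])$. The sheaf of $\rmU(1)$-valued functions on $O_l^{[p]}$ is the quotient of the sheaf of real functions by $\mathbb{Z}$. By Lemma~\ref{lem:simplices}(3), the cosimplicial abelian group $\rmU(1)(O_\bullet^{[p]})$ has normalisation $\rmU(1)(O)\to\Omega^1(O)\to\dots\to\Omega^p(O)$. Under the Dold--Kan correspondence, totalisation becomes the total complex. So $\Del_p(X_\bullet)$ is naturally weakly equivalent to the displayed simplicial sheaf.
\end{proof}

\section{Parallel transport}\label{sec:pt}

In this section we construct the path stacks. We then reduce $p$-form connections to flat connections in dimension at most $p$, and integrate the latter.

\subsection{Path stacks}

A \emph{$p$-probe} is a family $\bZ=(B_\bZ\times\R^j\to B_\bZ)$ with $0\leqslant j\leqslant p$. Let $\Sm_p\subset\Fam$ be the full subcategory of $p$-probes. Let $\Aff_p\subset\Sm_p$ have the same objects, but only the fibrewise affine morphisms. In the comma categories $\Sm_p/\bY$ and $\Aff_p/\bY$, the structure map $\bZ\to\bY$ is an arbitrary morphism of families.

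\begin{definition}\label{def:path}
The \emph{path stack} and the \emph{affine path stack} of a family $\bY$ are the stacks on $\Mfd$ given by
\[
\cP_p\bY=\colim_{\bZ\in\Sm_p/\bY}B_\bZ\qquad\text{and}\qquad\cP_p^{\mathrm{aff}}\bY=\colim_{\bZ\in\Aff_p/\bY}B_\bZ\ .
\]
Both receive a map from $\cP_0\bY\simeq Y$. The space of \emph{$p$-dimensional parallel transports} on $x\colon M\to X$ is
\[
\Trans_p(x)=\Map_{M/}(\cP_pM,X)\ .
\]
\end{definition}

\begin{lemma}
The stack $\cP_pM$ is the homotopy quotient of the sheaf $C^\infty(\R^p,M)$ by the sheaf of monoids $C^\infty(\R^p,\R^p)$. Likewise $\cP_p^{\mathrm{aff}}M$ is its homotopy quotient by the monoid of affine self-maps of $\R^p$.
\end{lemma}

\begin{proof}
Every object of $\Sm_p/M$ is a retract of one with fibre $\R^p$. We may therefore compute the colimit over the full subcategory $\mathcal C$ of the latter objects. The base functor $b\colon\mathcal C\to\Mfd$ is a split Grothendieck fibration. The value of the presheaf colimit on a manifold $V$ is the classifying space of the comma category $V/b$. Pullback to $V$ is a functor $V/b\to b^{-1}(V)$ which is natural in $V$ and has an adjoint, so it induces an equivalence of classifying spaces. Finally, $b^{-1}(V)$ is the action category of the monoid $C^\infty(V\times\R^p,\R^p)$ on the set $C^\infty(V\times\R^p,M)$. The affine case is identical.
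\end{proof}

\begin{remark}
A map $\cP_pM\to\rmB G$ assigns a $G$-torsor $E_f$ to each $f\colon\R^p\to M$, smoothly in $f$. It also provides coherent equivalences $E_{f\circ\varphi}\simeq E_f$ for all $\varphi\colon\R^p\to\R^p$. Constant maps $f$ give the fibres $E_m$ of a bundle on $M$. Constant maps $\varphi$ give equivalences
\[
E_{f(v)}\simeq E_f\simeq E_{f(w)}\qquad(v,w\in\R^p)\ .
\]
When $f$ factors through a path, this is the transport along that path. When $f$ factors through a surface, the coherences compare the transports along the paths in it, and so on up to dimension~$p$.\qen
\end{remark}

\subsection{Reduction to flat connections}

The reduction rests on a linear statement, which we prove in Appendix~\ref{app:linear}.

\begin{proposition}\label{prop:linear}
Let $\bY$ be a family, and let $\cT$ be a presheaf of dg $C^\infty$-modules on $\Mfd_{/Y}$ which satisfies \eqref{eq:basechange}. For $1\leqslant k\leqslant p$, pullback gives an equivalence
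\[
\gamma\colon\cT(Y)\otimes\Omega^k_\bY\longrightarrow\lim_{\bZ\in(\Aff_p/\bY)^{\mathrm{op}}}\cT(Z)\otimes\Omega^k_\bZ\ .
\]
\end{proposition}

\begin{theorem}\label{thm:probes}
For every dt stack $X$ and every family $\bY$, the restriction maps
\[
D_p(\bY)\longrightarrow\lim_{\bZ\in(\Sm_p/\bY)^{\mathrm{op}}}D_p(\bZ)\longrightarrow\lim_{\bZ\in(\Aff_p/\bY)^{\mathrm{op}}}D_p(\bZ)
\]
are equivalences. Here $D_p(\bZ)\simeq X(B_\bZ\times\R^j_\dR)$ is the space of maps $Z\to X$ with a fibrewise flat connection. The restriction maps are also equivalences with $D_0$ in place of $D_p$, and hence on the fibres over any $y\in X(Y)$.
\end{theorem}

\begin{proof}
Call a presheaf $G$ on $\Fam$ \emph{determined} if it is the right Kan extension of its restriction to $\Aff_p$. This means that $G(\bY)\to\lim_{(\Aff_p/\bY)^{\mathrm{op}}}G(\bZ)$ is an equivalence for all $\bY$. Determined presheaves are closed under limits.

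The total space functor $\Aff_p/\bY\to\Mfd_{/Y}$ is right adjoint to $V\mapsto(V\times\R^0\to V)$, so it is cofinal. As $\Mfd_{/Y}$ has the terminal object $Y$, it follows that $D_0$ is determined.

Let $1\leqslant k\leqslant p$. The comparison map for $L_k$ lies over the comparison map for $D_0$, which is an equivalence. By Proposition~\ref{prop:tower}(1), the induced map on fibres over $y\in X(Y)$ is $\DK(\gamma[1-k])$, where $\cT$ is the presheaf in (F2). So $L_k$ is determined by Proposition~\ref{prop:linear}. The pullback squares of Proposition~\ref{prop:tower} now show inductively that $D_1,\dots,D_p$ are determined.

Right Kan extension from $\Aff_p$ factors through right Kan extension along $i\colon\Sm_p\to\Fam$. Thus $D_0$ and $D_p$ lie in the essential image of $i_*$. Since $i$ is fully faithful, so is $i_*$, and the unit $G\to i_*i^*G$ is an equivalence on its essential image. This proves the claims for $\Sm_p$. The description of $D_p(\bZ)$ is Proposition~\ref{prop:tower}(4).
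\end{proof}

\subsection{Integration}

It remains to trivialise flat connections on $\R^j$. We name the required property by analogy with regular Lie groups.

\begin{definition}
A dt stack $X$ is \emph{regular} if the pullback map $X(B)\to X(B\times\R^j_\dR)$ is an equivalence for every manifold $B$ and every $j\geqslant0$.
\end{definition}

\begin{theorem}\label{thm:regular}
The stack presented by a Lie $\infty$-groupoid is regular.
\end{theorem}

The proof is given in Appendix~\ref{app:regular}.

A probe $\bZ$ maps naturally to the family $B_\bZ\to B_\bZ$, on which $D_p$ takes the value $X(B_\bZ)$. Together with Theorem~\ref{thm:probes}, this defines the \emph{differentiation map}
\[
\delta\colon\Map(\cP_p\bY,X)\simeq\lim_{\bZ}X(B_\bZ)\longrightarrow\lim_{\bZ}D_p(\bZ)\simeq D_p(\bY)
\]
for every dt stack $X$. It is natural in $X$ and $\bY$. Restricting to $0$-probes shows that it lies over $X(Y)$.

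\begin{theorem}\label{thm:transport}
A dt stack $X$ is regular if and only if $\delta$ is an equivalence for all $p\geqslant1$ and all families $\bY$. In that case the same holds with $\cP_p^{\mathrm{aff}}$ in place of $\cP_p$, and for every $x\colon M\to X$,
\[
\Trans_p(x)\simeq\Con_p(x)\ .
\]
\end{theorem}

\begin{proof}
If $X$ is regular, each map $X(B_\bZ)\to D_p(\bZ)$ is an equivalence by Proposition~\ref{prop:tower}(4). So is their limit over either category of probes. Taking fibres over $x$ and using Proposition~\ref{prop:tower}(3) gives the last claim.

Conversely, take $\bY=(B\times\R^p\to B)$. Then $\Sm_p/\bY$ has a terminal object, so $\cP_p\bY\simeq B$ and $\delta$ is the map $X(B)\to X(B\times\R^p_\dR)$.
\end{proof}

\begin{example}\label{ex:regular}
By (F3) and the definition, regular stacks are closed under finite limits and under $\Hom(N,-)$. Theorem~\ref{thm:transport} thus covers non-transverse fibre products of differentiable stacks. It also covers the stacks $\Hom(N,\rmB G)$ for Lie $\infty$-groups $G$, whose isotropy groups are the infinite-dimensional higher gauge groups.\qen
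\end{example}

\begin{example}\label{ex:irregular}
Let $X$ be the formal integration \cite[\S3.1]{BMNS} of the abelian Lie algebra $\R$ over a point. It is a dt stack which is contractible on every manifold, and $T_xX\simeq C^\infty(M)[1]$. Hence $\Trans_1(x)$ is contractible, while Proposition~\ref{prop:tower} gives $\Con_1(x)\simeq\Omega^1(M)$. Regularity therefore cannot be dropped, even for a single base manifold.\qen
\end{example}

We close with two consequences. The first expresses differential cohomology as the sheaf cohomology of a stack.

\begin{corollary}
For all $n\geqslant0$ and $p\geqslant1$ there is a natural isomorphism
\[
\mathrm{H}^n\big(\cP_pM;\rmU(1)\big)\cong\mathbb{H}^n\big(M;\rmU(1)\to\Omega^1\to\dots\to\Omega^p\big)\ .
\]
\end{corollary}

\begin{proof}
Take $X=\rmB^n\rmU(1)$ in Theorem~\ref{thm:transport}, apply Corollary~\ref{cor:u1}, and pass to $\pi_0$.
\end{proof}

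The second is invariance under thin homotopies. Define $\cP_p^{\mathrm{thin}}M$ in the same way as $\cP_pM$, but using the maps $f\colon B\times\R^j\to M$ of fibrewise rank at most $p$, with $j$ arbitrary.

\begin{corollary}
For regular $X$, the restriction $\Map(\cP_p^{\mathrm{thin}}M,X)\to\Map(\cP_pM,X)$ has a natural section.
\end{corollary}

\begin{proof}
Write $Y_\bullet^{[\infty]}$ for the value at which $Y_\bullet^{[k]}$ stabilises. By Lemma~\ref{lem:simplices}(3), the ideal of $M_\bullet^{[p]}$ in $M_\bullet^{[\infty]}$ has normalisation $\Omega^{>p}(M)$. If $f\colon\bZ\to M$ has fibrewise rank at most $p$, then $f^*$ kills these forms, and hence the whole ideal. So $f$ maps $Z_\bullet^{[\infty]}$ into $M_\bullet^{[p]}$. We obtain
\[
D_p(M)\longrightarrow\lim_{\bZ}\Tot X(Z_\bullet^{[\infty]})\simeq\lim_{\bZ}X(B_\bZ)\simeq\Map(\cP_p^{\mathrm{thin}}M,X)\ .
\]
Its restriction to $p$-probes is $\delta^{-1}$ by construction.
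\end{proof}

We do not claim that this section is an equivalence.

\appendix

\section{Proof of Proposition~\ref{prop:linear}}\label{app:linear}

We will embed the cohomology of the limit into that of the space of maps from $\R^k$ to the fibres of $\bY$. Its image is fixed by a differential operator which sees only the $1$-jet of such a map. We never need to compute the cohomology of the mapping space itself.

\subsection{Taylor expansions}

For $N\in\Mfd_{/Y}$ and a vector bundle $E\to N$, put $A_E=C^\infty(E)/I^{k+1}$, where $I$ is the ideal of the zero section.

\begin{lemma}\label{lem:taylor}
There is a map $\tay\colon\cT(E)\to\cT(N)\otimes A_E$ with the following properties. It is natural for smooth, possibly non-linear, bundle maps over $Y$ which preserve zero sections. Its composite with $\cT(N)\otimes C^\infty(E)\to\cT(E)$ is naturally the map induced by $C^\infty(E)\to A_E$.
\end{lemma}

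\begin{proof}
Consider the natural maps
\[
\cT(E)\longrightarrow\cT(E)\otimes_{C^\infty(E)}A_E\longleftarrow\cT(N)\otimes_{C^\infty(N)}A_E\ .
\]
Filter $A_E$ by powers of $I$. On each graded piece $C^\infty(E)$ acts through $C^\infty(N)$, so \eqref{eq:basechange} shows that the right-hand map is an equivalence on that piece. The filtration is finite, so the right-hand map is an equivalence. Inverting it defines $\tay$.
\end{proof}

For a presheaf of sets $F$ on $\Mfd_{/Y}$, with category of elements $\El(F)$, put $\cT(F)=\lim_{\El(F)^{\mathrm{op}}}\cT$. Write $H(F)$ for its cohomology. If $W$ is a finite-dimensional vector space, then $\cT(F\times W)\simeq\lim_{N\to F}\cT(N\times W)$. The algebra $A_W$ of $k$-jets at $0$ is finite-dimensional, so Lemma~\ref{lem:taylor} gives
\[
\tay\colon H(F\times W)\longrightarrow H(F)\otimes_\R A_W\ .
\]
This is natural in $F$ and in smooth maps $W'\to W$ preserving $0$. For $h\in C^\infty(W)$ and $c\in H(F)$, it sends $h\cdot\pr^*c$ to $c\otimes[h]$.

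Let $L=\End(\R^k)$, with matrix entries $a_{ir}$. Define $\lambda\colon A_L\to\R$ by Cayley's $\Omega$-process,
\[
\lambda(h)=\frac1{k!}\sum_{\tau\in\Sigma_k}\operatorname{sgn}(\tau)\,\frac{\partial^kh}{\partial a_{\tau(1)1}\cdots\partial a_{\tau(k)k}}(0)\ .
\]
We also write $\lambda$ for $(\id\otimes\lambda)\circ\tay\colon H(F\times L)\to H(F)$.

\begin{lemma}\label{lem:cayley}
\begin{enumerate}
\item $\lambda(\det)=1$.
\item $\lambda$ vanishes on the ideal generated by the matrix entries of $\Sym^2a\in\End(\Sym^2\R^k)$.
\item For a smooth function $h$ on $\Hom(\R^k,W)$, the function $v\mapsto\lambda(a\mapsto h(va))$ is an alternating $k$-form on $W$. It depends only on the $k$-jet of $h$ at $0$, and it equals $h$ if $h$ is an alternating $k$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $k!\,\lambda$ takes the value $\operatorname{sgn}(\tau)$ on the permutation monomial $a_{\tau(1)1}\cdots a_{\tau(k)k}$, and it vanishes on all other monomials. This gives (1).

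Up to scalars, the entries of $\Sym^2a$ are $a_{ir}a_{js}+a_{jr}a_{is}$. For a monomial $q$, the product $q\,a_{ir}a_{js}$ is a permutation monomial exactly when $q\,a_{jr}a_{is}$ is one. In that case the two permutations differ by a transposition, which gives (2).

The function in (3) is the antisymmetrisation of the multilinear function
\[
(v_1,\dots,v_k)\longmapsto\partial_{t_1}\cdots\partial_{t_k}h(t_1v_1,\dots,t_kv_k)\big|_{t=0}\ .
\]
All claims in (3) follow from this.
\end{proof}

\subsection{The limit over probes}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Write $\mathcal L$ for the target of $\gamma$. For a family $\bZ$, let $J_\bZ\to Z$ be the vector bundle of linear maps from $\R^k$ to the fibrewise tangent spaces, and put $J=J_\bY$. A fibrewise $k$-form is a function on $J_\bZ$, which gives a natural map
\[
\sigma\colon\cT(Z)\otimes\Omega^k_\bZ\longrightarrow\cT(J_\bZ)\ .
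\]
Lemma~\ref{lem:cayley}(3) provides a natural projection $A_{J_\bZ}\to\Omega^k_\bZ$. Composing it with $\tay$ gives a natural retraction $\rho$ of $\sigma$.

Let $F$ be the presheaf whose $V$-points are the morphisms of families $f\colon(V\times\R^k\to V)\to\bY$. It lies over $Y$ by evaluation at $0\in\R^k$. Let $\pi\colon F\to J$ take the derivative at $0$. Let $\mu\colon F\times L\to F$ and $\mu_J\colon J\times L\to J$ be given by precomposition. All these maps lie over $Y$.

\medskip\noindent\underline{Step 1: evaluation at the origin.}
Since $k\leqslant p$, there is a functor $e\colon\El(F)\to\Aff_p/\bY$. A fibrewise affine map from $V\times\R^k$ to a probe $\bZ$ is determined by its value and its derivative at $0$, so it is the same as a map $V\to J_\bZ$. Hence the comma category $e/\bZ$ is $\Mfd_{/J_\bZ}$, which has a terminal object. The right Kan extension of $\cT|_{\El(F)}$ along $e$ is therefore $\bZ\mapsto\cT(J_\bZ)$, and
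\[
\lim_{\bZ}\cT(J_\bZ)\simeq\cT(F)\ .
\]
The limit of the maps $\sigma$ is thus a map $s\colon\mathcal L\to\cT(F)$. It restricts along $e$ and then evaluates forms on the standard frame at $0\in\R^k$. The limit of the maps $\rho$ is a retraction of $s$. Consequently
\begin{equation}\label{eq:step1}
s\ \text{is injective on cohomology}\qquad\text{and}\qquad s\,\gamma\simeq\pi^*\sigma\ .
\end{equation}

\medskip\noindent\underline{Step 2: equivariance.}
A $V$-point $(f,a)$ of $F\times L$ defines a morphism $a\colon e(f\circ a)\to e(f)$ in $\Aff_p/\bY$. These morphisms form a natural transformation $e\mu\Rightarrow e\pr$ of functors on $\El(F\times L)$. Each of them is the identity on $V\times\{0\}$, and it multiplies the value of a $k$-form on the standard frame by $\det a$. Hence $\mu^*s\simeq\det\cdot\pr^*s$. By Lemma~\ref{lem:cayley}(1), on cohomology we have
\begin{equation}\label{eq:step2}
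\lambda\,\mu^*s=s\ .
\end{equation}

\medskip\noindent\underline{Step 3: linearising $F$.}
Write $Y=B\times N$ and choose a complete Riemannian metric on $N$. Development is a bijection from smooth curves $[0,1]\to N$ starting at $m$ to smooth curves in $T_mN$ starting at $0$ \cite[Ch.~IV, Theorem~4.1]{KN}. Both directions are given by ordinary differential equations. They therefore depend smoothly on parameters, and they commute with the reparametrisations $t\mapsto ct$.

For $f\colon\R^k\to N$, let $g(w)\in T_{f(0)}N$ be the endpoint of the development of $t\mapsto f(tw)$. The whole developed curve is then $t\mapsto g(tw)$, so $f$ is recovered from $g$ by the inverse procedure. This identifies $F$ with the presheaf of smooth families of maps
\[
g\colon\R^k\to T_mN\ ,\qquad g(0)=0\ ,\qquad(b,m)\in Y\ .
\]
Under this identification $\mu(g,a)=g\circ a$ and $\pi(g)=\dd g_0$. The linear maps $g$ define a section $\iota\colon J\to F$ of $\pi$.

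\medskip\noindent\underline{Step 4: the operator $\lambda\mu^*$ sees only $1$-jets.}
Let $W=L\times\End(\Sym^2\R^k)$. Define a map $\Psi\colon F\times W\to F$ over $Y$ by
\[
\Psi(g,a,u)(w)=\dd g_0(aw)+\int_0^1(1-t)\,\dd^2g_{taw}\big(u(w^2)\big)\,\dd t\ ,
\]
where the Hessian $\dd^2g$ is regarded as a linear map on $\Sym^2\R^k$. Consider the maps $i_0,i_1\colon L\to W$ given by $i_0(a)=(a,0)$ and $i_1(a)=(a,\Sym^2a)$. By Taylor's formula,
\[
\Psi\circ(\id\times i_1)=\mu\qquad\text{and}\qquad\Psi\circ(\id\times i_0)=\iota\circ\mu_J\circ(\pi\times\id)\ .
\]
For $h\in C^\infty(W)$, Hadamard's lemma places $i_1^*h-i_0^*h$ in the ideal of Lemma~\ref{lem:cayley}(2). So $\lambda i_1^*=\lambda i_0^*$ on $A_W$. We apply this to $\tay(\Psi^*c)$ for $c\in H(F)$. Naturality of $\tay$ gives
\[
\lambda\,\mu^*c=\pi^*\lambda\,\mu_J^*\,\iota^*c\ .
\]

Next, $\mu_J$ is a map from the trivial bundle $J\times L\to J$ to the bundle $J\to Y$, and it preserves zero sections. By Lemma~\ref{lem:taylor}, $\tay\circ\,\mu_J^*$ is the composite
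\[
\cT(J)\xrightarrow{\ \tay\ }\cT(Y)\otimes A_J\longrightarrow\cT(J)\otimes_\R A_L\ ,
\]
whose second map is induced by $h\mapsto((v,a)\mapsto h(va))$. By the definition of $\rho$, it follows that $\lambda\mu_J^*=\sigma\rho$. Altogether,
\begin{equation}\label{eq:step4}
\lambda\,\mu^*=\pi^*\sigma\rho\,\iota^*\qquad\text{on }H(F)\ .
\end{equation}

\medskip\noindent\underline{Conclusion.}
Work on cohomology and put $\beta=\rho\,\iota^*s$. By \eqref{eq:step1}, we have $\beta\gamma=\rho\,\iota^*\pi^*\sigma=\id$. By \eqref{eq:step1}, \eqref{eq:step4} and \eqref{eq:step2},
\[
s\,\gamma\beta=\pi^*\sigma\rho\,\iota^*s=\lambda\,\mu^*s=s\ .
\]
Since $s$ is injective, $\gamma\beta=\id$.
\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{app:regular}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $X$ be presented by $X_\bullet$. It is a dt stack by (F3). Steps 1--3 treat the case $j=1$.

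\medskip\noindent\underline{Step 1: reduction to germs.}
Let $t$ be the coordinate on $\R$ and let $\DD=\Spec(\R[\epsilon]/\epsilon^2)$. For open $O\subseteq B\times\R$ put
\[
\mathcal F(O)=X(O)\times_{X(O\times\DD)}X(O)\ ,
\]
where the two maps $O\times\DD\to O$ are the projection and $t\mapsto t+\epsilon$. This is a sheaf on $B\times\R$. The displayed fibre product is $\Tot_1X(O_\bullet^{[1]})$, formed fibrewise over $B$. By Proposition~\ref{prop:tower}(2) and (4), the global sections of $\mathcal F$ are $X(B\times\R_\dR)$.

Pullback of sheaves of spaces along $q\colon B\times\R\to B$ is fully faithful \cite[\S A.2]{HA}. So the global sections of $q^{-1}(X|_B)$ are $X(B)$. It suffices to show that the natural map $q^{-1}(X|_B)\to\mathcal F$ is an equivalence on the stalk at each point $z=(b_0,t_0)$.

Let $S$ and $TS$ be the simplicial sets of germs at $z$ of maps from $B\times\R$ to $X_\bullet$ and to $TX_\bullet$. Let $S^c\subseteq S$ consist of the germs independent of $t$. The horn maps are surjective submersions, so these are Kan complexes and $TS\to S$ is a Kan fibration. The map on stalks is the canonical map
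\[
\alpha\colon S^c\longrightarrow S^\flat:=S\times^h_{TS}S\ ,
\]
where the two maps $S\to TS$ are the zero section $x\mapsto0_x$ and $x\mapsto\partial_tx$.

\medskip\noindent\underline{Step 2: $\alpha$ is surjective on $\pi_0$.}
An edge $y$ runs from $d_1y$ to $d_0y$. A vertex of $S^\flat$ is a triple $(x_1,x,e)$, where $e$ is an edge of $TS$ from $0_{x_1}$ to $\partial_tx$. Let $\bar e$ be the image of $e$ in $S$. Fill the horn formed by $0_{\bar e}$ and $e$ over the simplex $s_1\bar e$. The third face is an edge $\nu$ from $0_x$ to $\partial_tx$ lying over $s_0x$, and our vertex lies in the component of $(x,x,\nu)$.

Represent $x$ and $\nu$ on a neighbourhood $O$ of $z$, and consider the manifold
\[
E=\{(o,y)\in O\times X_1\mid d_0y=x(o)\}\ .
\]
For $(o,y)\in E$, the pair $(0_y,\nu(o))$ is a tangent vector to the manifold of $\Lambda^2_1$-horns, based at the horn of $s_1y$. The horn map is a submersion. Near $(z,s_0x(z))$ we can therefore choose smoothly a vector $w(o,y)\in T_{s_1y}X_2$ with
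\[
d_2w=0_y\qquad\text{and}\qquad d_0w=\nu(o)\ .
\]
Then $d_1w\in T_yX_1$, and the simplicial identities give
\[
d_0d_1w=d_0\nu=\partial_tx\qquad\text{and}\qquad d_1d_1w=d_10_y=0\ .
\]
The first equation says that $(\partial_t,d_1w)$ is a vector field on $E$. Its integral curves through the points $(b,t_0,s_0x(b,t_0))$ define a germ $y\in S_1$ with $d_0y=x$ and $\partial_ty=d_1w(-,y)$. By the second equation, $x'=d_1y$ is independent of $t$.

The $2$-simplex $w(-,y)$ of $TS$ exhibits $\partial_ty$ as a composite of $0_y$ and $\nu$. Together with the edge $y$ in both copies of $S$, it gives a path in $S^\flat$ from $\alpha(x')$ to $(x,x,\nu)$.

\medskip\noindent\underline{Step 3: $\alpha$ is an equivalence.}
Let $X'_n\subseteq X_{n+1}$ consist of the simplices whose zeroth face is totally degenerate, and give $X'_\bullet$ the faces $d_{i+1}$ and degeneracies $s_{i+1}$. Each $X'_n$ is a manifold because $d_0$ is a submersion. The $\Lambda^n_i$-horn map of $X'_\bullet$ is a base change of the $\Lambda^{n+1}_{i+1}$-horn map of $X_\bullet$. So $X'_\bullet$ is again a Lie $\infty$-groupoid.

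Applied to a Kan complex $C$, this construction is the pullback of the d\'ecalage fibration along $C_0\to C$. It is thus a natural model for $C_0\times^h_CC_0$. We use this for $C=S^c$, $S$ and $TS$. Since $S_0\times_{TS_0}S_0=S^c_0$, the map $\alpha'$ associated with $X'_\bullet$ is
\[
S^c_0\times^h_{S^c}S^c_0\longrightarrow S^c_0\times^h_{S^\flat}S^c_0\ .
\]
This is the disjoint union of the maps induced by $\alpha$ on the path spaces between vertices of $S^c$.

A map which is surjective on $\pi_0$ and $m$-connective on all path spaces is $(m{+}1)$-connective. By Step 2, $\alpha$ is $0$-connective for every Lie $\infty$-groupoid. Induction on $m$, for all Lie $\infty$-groupoids at once, shows that $\alpha$ is $m$-connective for every $m$. Hence it is an equivalence, which proves the case $j=1$.

\medskip\noindent\underline{Step 4: higher dimensions.}
Let $A$ be a Weil algebra. The Weil functor $T_A$ preserves surjective submersions and pullbacks along them \cite[Ch.~VIII]{KMS}, so $T_AX_\bullet$ is a Lie $\infty$-groupoid. The stack it presents maps to $\Hom(\Spec A,X)$. This map is an equivalence on $N\times\Spec A'$ for every manifold $N$ and Weil algebra $A'$, because both stacks sheafify the same simplicial presheaf on $N$. By (F4), $B\times\R_\dR$ is a colimit of such objects. The case $j=1$ for $T_AX_\bullet$ therefore gives
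\[
X(B\times\Spec A)\simeq X(B\times\Spec A\times\R_\dR)
\]
for all $B$ and $A$.

By (F4) again, $B\times\R^{j-1}_\dR$ is a colimit of products of manifolds with spectra of Weil algebras. Products of stacks preserve colimits in each variable, and $\R^j_\dR=\R^{j-1}_\dR\times\R_\dR$. Hence $X(B\times\R^{j-1}_\dR)\simeq X(B\times\R^j_\dR)$, and the theorem follows by induction on $j$.
\end{proof}

\end{document}
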